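\documentclass[reqno,12pt]{amsart}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The structure of lifts]{The structure of lifts of Brauer characters for all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of the irreducible characters of a finite $p$-solvable group that remain irreducible modulo $p$, and more generally of the lifts of $\pi$-partial characters. The nonlinear vertex characters in characteristic two all come from two explicit families of projective representations, built from $S_4$ and $2^4{:}(5{:}4)$.
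\end{abstract}

\maketitle

\section{Introduction}
Let $\pi$ be a set of primes and let $G$ be a finite $\pi$-separable group. Write $\chi^0$ for the restriction of a character $\chi$ to the $\pi$-elements, and $I_\pi(G)$ for the set of irreducible $\pi$-partial characters. When $\pi=p'$, this set is $\IBr_p(G)$. We call $\chi\in\Irr(G)$ a \emph{lift} if $\chi^0\in I_\pi(G)$, and we let $L_\varphi$ be the set of lifts with $\chi^0=\varphi$.

Every $\chi\in\Irr(G)$ is induced from a primitive character of some subgroup $W$, and this character factors as $\alpha\beta$, with $\alpha$ $\pi'$-special and $\beta$ $\pi$-special. The restriction of $\alpha$ to a Hall $\pi'$-subgroup of $W$ gives a \emph{vertex pair} of $\chi$. Navarro \cite[Lemma~2.1]{Navarro} showed that $\alpha$ is linear when $\chi$ is a lift and $p$ is odd, and his argument applies whenever $2\in\pi$ \cite{CL}. The theory of lifts for odd primes rests on this fact. It underlies the conjugacy theorem of Cossey and Lewis \cite{CL}, and Yang's proof \cite{Yang} for odd $p$ of Cossey's conjecture \cite{Cossey} that
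\begin{equation}\label{eq:cossey}
 |L_\varphi|\le |Q:Q'|,\qquad Q\text{ a vertex of }\varphi.
\end{equation}

For $p=2$ the fact is false, as the faithful characters of degree two of $\GL_2(3)$ show. The results of Jin and Wang \cite{JW} and of Zhang, Chang, Jin and Wang \cite{ZCJW} therefore concern only the lifts whose Navarro vertex \cite{NavarroVertex} is linear. These can be a small minority: the group $\GL_2(3)^n$ has a $2$-Brauer character with $3^n$ lifts, only one of which is of this kind.

We describe the remaining lifts, for every $\pi$. Put $B_3=S_4$ and $B_5=2^4{:}(5{:}4)$. For $r\in\{3,5\}$, the wreath product $B_r\wr S_n$ has a natural projective representation of degree $(r-1)^n$. We call a subgroup \emph{basic} if it contains the normal subgroup $(2^{r-1}{:}r)^n$ and satisfies two transitivity conditions given in Section~2. Our main result, Theorem~\ref{thm:main}, says that for every lift the factor $\alpha$ is, projectively, a tensor product of representations of basic groups. Conversely, for $p=2$ every solvable basic group yields a lift.

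Several consequences follow. If $G$ has a faithful lift, then $O_{\pi'}(G)$ is nilpotent of class at most two. For $p=2$, the Sylow $2$-subgroups of $W$ are determined up to conjugacy by the lift, since they are the vertices of its lattice. Finally, if $2\notin\pi$, then every lift has a linear Navarro vertex, and \eqref{eq:cossey} holds, unless $Q$ involves $Q_8$ and $G$ involves $B_3$ or $B_5$. We do not prove \eqref{eq:cossey} in that remaining case.

The proof uses the fact that a lift stays irreducible on every supplement to $O_{\pi'}(G)$. Well-chosen supplements produce a normal extraspecial $2$-group, and a comparison of weights then isolates the primes $3$ and $5$. The facts used about extraspecial groups and their Weil characters are classical; see \cite{Isaacs73,Winter}. The classification of finite simple groups is not needed.

\section{Projective representations and basic groups}

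All groups are finite. We use \cite{Isaacs18} for special and partial characters, including Clifford theory for partial characters. A \emph{vertex} of $\varphi\in I_\pi(G)$ is a Hall $\pi'$-subgroup of a subgroup from which $\varphi$ is induced by a partial character of $\pi$-degree. Vertices are unique up to conjugacy. If $N$ is a normal $\pi'$-subgroup of $G$, then $I_\pi(G)=I_\pi(G/N)$. Hence
\begin{equation}\label{eq:supp}
 G=NY\quad\Longrightarrow\quad
 \text{restriction is a bijection }I_\pi(G)\to I_\pi(Y).
\end{equation}
In particular, a lift of $G$ restricts to a lift of $Y$.

Let $d$ be a $\pi'$-number and let $X\le\PGL_d(\mathbb C)$ be $\pi$-separable. Its preimage $\tilde X$ in $\SL_d(\mathbb C)$ is an extension of $X$ by a central $\pi'$-group. So every $\pi$-element $x\in X$ has a unique preimage $\tilde x\in\tilde X$ that is a $\pi$-element, and
\[
 \Psi_X(x)=\tr\tilde x
\]
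defines a partial character of $X$. If $\alpha\in\Irr(G)$ has degree $d$ and projective image $X$, then $\alpha^0$ is the product of $\Psi_X$ and a linear partial character. Thus $\alpha$ is a lift exactly when $\Psi_X$ is irreducible. If $\alpha$ is $\pi'$-special, then $\alpha^0=\Psi_X$. We write $\alpha(G)$ for the linear group afforded by $\alpha$.

\begin{lemma}\label{lem:tensor}
Suppose that $X$ preserves a decomposition $\mathbb C^d=M_1\otimes M_2$, and induces $X_i\le\PGL(M_i)$. Then $\Psi_X=\Psi_{X_1}\Psi_{X_2}$. If $\Psi_X$ is irreducible, so is each $\Psi_{X_i}$. If $X$ is primitive, so is each $X_i$.
\end{lemma}

\begin{proof}
The matrix $\tilde x_1\otimes\tilde x_2$ is a $\pi$-element of determinant $1$, so it equals $\tilde x$. A decomposition of $\Psi_{X_i}$ gives one of $\Psi_X$, and a system of imprimitivity on $M_i$ gives one on $M_1\otimes M_2$.
\end{proof}

\begin{lemma}\label{lem:product}
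Suppose that a group acts on a disjoint union of nonempty finite sets $\Delta_1,\dots,\Delta_n$, permutes these sets, and is transitive on $\prod_i\Delta_i$. Then the stabilizer of $\Delta_j$ is transitive on $\Delta_j$.
\end{lemma}

\begin{proof}
Otherwise some orbit $\mathcal O$ on the union meets $\Delta_j$ in a proper nonempty subset. The number of coordinates lying in $\mathcal O$ is constant on $\prod_i\Delta_i$ by transitivity. But it can be changed by altering the $j$th coordinate alone.
\end{proof}

Let $E$ be an extraspecial $2$-group, with faithful irreducible module $M$ and character $\theta$. Put $V=E/Z(E)$, equipped with the quadratic form given by squaring. Since $\theta$ is invariant under $\Aut(E)$, we may regard $\Aut(E)$ as a subgroup of $\PGL(M)$. Its group of inner automorphisms is $V$, and $\Aut(E)/V=O(V)$ \cite{Winter}. If $H\le\Aut(E)$ has odd order and $C_V(H)=1$, the Frattini argument gives
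\begin{equation}\label{eq:normalizer}
 N_{\Aut(E)}(H)\cong N_{O(V)}(H).
\end{equation}
As $\dim M$ is a power of $2$, we may use the notation $\tilde x$ and $\Psi(x)$ for all elements of odd order in $\Aut(E)$. On a subgroup of odd order, $x\mapsto\tilde x$ is a representation. We refer to its linear constituents as \emph{weights}.

\begin{lemma}\label{lem:trace}
If $x\in\Aut(E)$ has odd order and $C_V(x)=1$, then $\Psi(x)=\pm1$.
\end{lemma}

\begin{proof}
Coset representatives for $Z(E)$ in $E$ form a basis of $\End(M)$. The element $x$ permutes the corresponding lines and fixes only the scalar line. Hence $|\Psi(x)|^2=1$. The extension of the rational character $\theta$ to $E\rtimes\langle x\rangle$ with determinant $1$ at $x$ is unique, so it is rational.
\end{proof}

Let $E_3=Q_8$ and $E_5=Q_8\circ D_8$. For $r\in\{3,5\}$, the group $E_r$ is the only extraspecial group of order $2^r$ with an automorphism of order $r$. Put $V_r=E_r/Z(E_r)$, so that $O(V_r)\cong S_r$. Let $T_r$ be a subgroup of order $r$ in $\Aut(E_r)$. Its normalizer is $T_r\rtimes A_r$, where $A_r\cong\Aut(T_r)$. Define
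\[
 B_r=V_r\rtimes(T_r\rtimes A_r).
\]
Let $\Omega_r$ be the set of nonprincipal linear characters of $T_r$, on which $A_r$ acts regularly. For $1\ne t\in T_r$ we have $\Psi(t)\equiv r-1\pmod r$, so $\Psi(t)=-1$ by Lemma~\ref{lem:trace}. Thus the weights of $T_r$ are the members of $\Omega_r$, each with multiplicity one.

Now let $E$ be the central product of $n$ copies of $E_r$, and put $V=V_r^n$, $T=T_r^n$ and $\Omega=\Omega_r^n$. The $n$ factors of $V$ are nonisomorphic irreducible $T$-modules. By \eqref{eq:normalizer},
\[
 N_{\Aut(E)}(T)=T\rtimes(A_r\wr S_n),\qquad
 VN_{\Aut(E)}(T)=B_r\wr S_n\le\PGL(M).
\]
Moreover, $M=\bigoplus_{\omega\in\Omega}M_\omega$, where $M_\omega$ is a line of weight $\omega$. The group $B_r\wr S_n$ acts on $\Omega$ through its quotient $A_r\wr S_n$.

A subgroup $X\le B_r\wr S_n$ is \emph{basic of type $(r,n)$} if it contains $VT$, is transitive on the $n$ factors, and is transitive on $\Omega$. We use the same name for its conjugates in $\PGL(M)$. A basic group has the form $VT\rtimes S$ with $S\le A_r\wr S_n$. The stabilizer of $\omega\in\Omega$ is $X_\omega=VTS_\omega$, and it has the linear character
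\[
 \hat\omega(vts)=\omega(t)\qquad(v\in V,\ t\in T,\ s\in S_\omega).
\]
We record two properties. By Lemma~\ref{lem:product}, the stabilizer in $X$ of one factor maps onto $B_r$, so $X$ involves $B_r$. Also, if $r\in\pi$ and $2\notin\pi$, then $O_{\pi'}(X)=V$, because $T$ is self-centralizing in $X/V$.

\begin{lemma}\label{lem:basic}
Suppose that $r\in\pi$ and $2\notin\pi$. Let $X$ be a $\pi$-separable group with $V\le X\le B_r\wr S_n$ that is transitive on the $n$ factors. Then $\Psi_X$ is irreducible if and only if $X$ is basic. In that case $\Psi_X=(\hat\omega^X)^0$.
\end{lemma}

\begin{proof}
Write $X=V\rtimes\Gamma$ with $\Gamma\le T\rtimes(A_r\wr S_n)$. By \eqref{eq:supp}, $\Psi_X$ is irreducible exactly when $\Psi_\Gamma$ is. Since $\Gamma$ permutes the lines $M_\omega$, each of the two conditions implies that $\Gamma$ is transitive on $\Omega$. We therefore assume this. Put $T_0=\Gamma\cap T$, and let $S$ be the image of $\Gamma$ in $A_r\wr S_n$.

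The order of $S$ is divisible by $(r-1)^n$, while $2^n$ does not divide $n!$. Hence $D=S\cap A_r^n$ is nontrivial. It is normal in $S$, so it acts nontrivially on every factor of $T$, and $C_T(D)=1$. After conjugating by an element of $T$, we may assume that $D$ is a Sylow $2$-subgroup of the preimage of $D$ in $\Gamma$. The Frattini argument gives $\Gamma=T_0N_\Gamma(D)$. Since $C_T(D)=1$, we have $N_\Gamma(D)\le A_r\wr S_n$. Thus $\Gamma=T_0\rtimes S$.

The module $M$ is induced from the line $M_\omega$, whose stabilizer is $T_0S_\omega$. Let $s\in S_\omega$ be a $\pi$-element, and let $\tilde s$ act on $M_\omega$ by the scalar $c$. The stabilizer of $\omega$ in $A_r\wr S_n$ is isomorphic to $S_n$, so $s$ is conjugate to $s^{-1}$ in this stabilizer. The map $s\mapsto\tilde s$ respects conjugation and inversion, so $c=c^{-1}$. As $c$ has odd order, $c=1$. It follows that
\[
 \Psi_\Gamma=(\mu^\Gamma)^0,\qquad\text{where }
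 \mu(ts)=\omega(t)\quad(t\in T_0,\ s\in S_\omega).
\]
If $T_0=T$, this is irreducible by the Clifford correspondence, and the formula for $\Psi_X$ follows.

Conversely, suppose that $\Psi_\Gamma$ is irreducible. Let $I$ be the stabilizer in $S$ of $\omega|_{T_0}$. The character $\mu$ extends to $T_0I$ and also induces irreducibly to it, so $I=S_\omega$. By transitivity, distinct members of $\Omega$ have distinct restrictions to $T_0$. Since $r\ge3$, every linear character of $T$ is a quotient of two members of $\Omega$. Hence no nonprincipal character of $T$ is trivial on $T_0$, and $T_0=T$.
\end{proof}

\section{Primitive lifts}

\begin{lemma}\label{lem:extraspecial}
Let $d>1$ be a $\pi'$-number, and let $G\le\SL_d(\mathbb C)$ be primitive and $\pi$-separable. Suppose that its natural character $\alpha$ is a lift. Then $2\notin\pi$. Moreover, $G$ has a normal extraspecial $2$-subgroup $E\le G'$ and an abelian $\pi$-subgroup $H$ such that
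\[
 C_{E/Z(E)}(H)=1,\qquad G=EN_G(H).
\]
\end{lemma}

\begin{proof}
Put $N=O_{\pi'}(G)$. Since $\alpha^0$ is irreducible and $d>1$, we have $N<G$. Let $K/N=O_\pi(G/N)$, and let $H$ be a Hall $\pi$-subgroup of $K$. Then $H\ne1$ and $G=NN_G(H)$. The irreducible constituents of $\alpha^0$ on $K/N$ have $\pi$-degree dividing $d$, so they are linear. Thus $H$ is abelian. If $H$ centralized $N$, it would be normal in $G$, and hence central by primitivity. As $Z(G)$ is a $\pi'$-group, we conclude that $[N,H]\ne1$.

Fix a prime $\ell$ and an $H$-invariant Sylow $\ell$-subgroup $P_0$ of $N$. Put $Y=N_G(H)\cap N_G(P_0)$. The $H$-invariant Sylow $\ell$-subgroups of $N$ are conjugate under $C_N(H)$, so $G=NY$. Let $P$ be any $Y$-invariant subgroup of $P_0$. By \eqref{eq:supp}, $\alpha_{PY}$ is a lift. The stabilizer in $Y$ of an irreducible constituent of $\alpha_P$ has index dividing $d$, so it contains the normal $\pi$-subgroup $H$ of $Y$. Thus
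\begin{equation}\label{eq:fixed}
 H\text{ fixes every irreducible constituent of }\alpha_P.
\end{equation}
In particular, $H$ centralizes $P$ if $P$ is abelian.

Now take $P=[P_0,H]$, and suppose that $P\ne1$. Then $P=[P,H]$, and $H$ centralizes every characteristic abelian subgroup of $P$. By \cite[(24.7)]{Aschbacher}, these conditions imply that $P$ is special, with $Z(P)=C_P(H)$.

We claim that $\ell=2$. Suppose that $\ell$ is odd, and let $\theta$ be a nonprincipal irreducible constituent of $\alpha_P$. By \eqref{eq:fixed} and $P=[P,H]$, the character $\theta$ is nonlinear, and $H$ centralizes the center of $\bar P=P/\ker\theta$. Hence $\bar P$ is extraspecial, and $H$ has no nontrivial fixed points on $\bar P/Z(\bar P)$. The $\ell$th power map is an $H$-invariant homomorphism from $\bar P/Z(\bar P)$ to $Z(\bar P)$, so $\bar P$ has exponent $\ell$.

The automorphisms of $\bar P$ that invert $\bar P/Z(\bar P)$ therefore form a coset of the inner automorphism group. By coprime action, exactly one of them, say $\iota$, commutes with $H$. Uniqueness shows that $\iota$ commutes with the stabilizer $Y_\theta$, and $\iota^2=1$ because $\iota^2$ is inner and commutes with $H$. Since $\iota$ centralizes $Z(\bar P)$, it is induced by a nonscalar involution $u$ on the module $M$ affording $\theta$. The dimension of $M$ is odd, so $\tr u\ne0$.

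The Clifford correspondent of $\alpha_{PY}$ over $\theta$ is a lift. By \eqref{eq:supp}, it is irreducible on $Y_\theta$. It is afforded by a space $M\otimes M'$ on which each $y\in Y_\theta$ acts as $y_1\otimes y_2$. The operator $y_1uy_1^{-1}$ also induces $\iota$, so it is a scalar multiple of $u$. Comparing traces shows that it equals $u$. Thus $u\otimes1$ commutes with $Y_\theta$, contrary to Schur's lemma. This proves the claim.

It follows that $|N:C_N(H)|$ is a power of $2$, and it is not $1$. So $2\notin\pi$. Taking $\ell=2$, we obtain $N=C_N(H)P_0$ and
\[
 E:=[N,H]=[P_0,H].
\]
This subgroup is normalized by $N$ and by $N_G(H)$, so it is normal in $G$. We have seen that it is special with $Z(E)=C_E(H)$. By primitivity $Z(E)$ is cyclic, so $E$ is extraspecial. Finally, $N=EC_N(H)$ gives $G=EN_G(H)$.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $E$ be an extraspecial $2$-group with faithful irreducible module $M$, and put $V=E/Z(E)$. Let $H\le\Aut(E)$ be abelian of odd order, with $C_V(H)=1$. Suppose that $\Gamma\le N_{\Aut(E)}(H)$ is irreducible on $M$. Then there are an orthogonal decomposition $V=V^{(1)}\perp\dots\perp V^{(k)}$ and a subgroup
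\[
 T=T^{(1)}\times\dots\times T^{(k)}\le\Aut(E)
\]
normalized by $\Gamma$, with the following properties. The group $T^{(j)}$ has order $r_j\in\{3,5\}$, and $r_j$ divides $|H|$. It acts irreducibly on $V^{(j)}$, which has order $2^{r_j-1}$, and trivially on the other summands.
\end{lemma}

\begin{proof}
Let $R$ be the subalgebra of $\End_{\mathbb F_2}(V)$ generated by $H$. It is commutative and semisimple. The adjoint involution $*$ of the commutator form preserves $R$, since $h^*=h^{-1}$. Put
\[
 T=\{t\in R:tt^*=1\}.
\]
This group has odd order and contains $H$. Let $q$ be the quadratic form on $V$. For $t\in T$, the function $q\circ t-q$ is linear and $H$-invariant, so it is zero. Thus $T\le O(V)$. By \eqref{eq:normalizer}, we may regard $T$ as a subgroup of $N_{\Aut(E)}(H)$, and it is normalized by $\Gamma$.

Write $R=\prod_jR_j$, where the $R_j$ are the minimal $*$-invariant ideals. This gives decompositions of $V$ and $T$ as in the statement, whose terms are permuted by $\Gamma$. The group $H$ has nontrivial image in each $T^{(j)}$, so $*$ is nontrivial on $R_j$. Hence, for some $m=m_j$, either
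\[
 R_j=\mathbb F_{2^{2m}},\quad |T^{(j)}|=2^m+1,
 \qquad\text{or}\qquad
 R_j=\mathbb F_{2^m}\times\mathbb F_{2^m},\quad |T^{(j)}|=2^m-1.
\]
In both cases, a nonidentity element of $T^{(j)}$ has no nonzero fixed vector in $V^{(j)}$.

The group $E$ is the central product of the preimages of the $V^{(j)}$, and correspondingly $M=\bigotimes_jM_j$. Put $d_j=\dim M_j$. Then $d_j^2=|V^{(j)}|\ge|R_j|$, so $d_j\ge2^m$. Let $\Psi_j$ be the character of $T^{(j)}$ on $M_j$, and let $\Delta_j$ be its set of weights. The set of weights of $T$ on $M$ is $\prod_j\Delta_j$, and $\Gamma$ is transitive on it because $\Gamma$ is irreducible. By Lemma~\ref{lem:product}, the stabilizer $\Gamma_j$ of the index $j$ is transitive on $\Delta_j$.

By Lemma~\ref{lem:trace}, $\Psi_j(t)=\pm1$ for $t\ne1$. So $\Delta_j\ne\{1\}$, and by transitivity $1\notin\Delta_j$. Therefore
\[
 0=\sum_{t\in T^{(j)}}\Psi_j(t)\ge d_j-(|T^{(j)}|-1)\ge 2^m+1-|T^{(j)}|.
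\]
This forces $R_j=\mathbb F_{2^{2m}}$ and equality throughout. Thus $|V^{(j)}|=2^{2m}$ and $\Psi_j(t)=-1$ for all $t\ne1$. It follows that $\Delta_j$ consists of all $2^m$ nonprincipal characters of $T^{(j)}$. The group $\Gamma_j$ permutes them transitively through $\Aut(R_j)$, which has order $2m$. Hence $2^m$ divides $2m$, and $m\in\{1,2\}$. So $T^{(j)}$ has order $3$ or $5$, and $H$ maps onto it.
\end{proof}

\begin{theorem}\label{thm:primitive}
Let $G$ be $\pi$-separable, and let $\alpha\in\Irr(G)$ be a primitive lift whose degree is a $\pi'$-number greater than $1$. Then $2\notin\pi$, and the following hold.
\begin{enumerate}
\item The module affording $\alpha$ has a $G$-invariant tensor decomposition $M_1\otimes\dots\otimes M_m$ such that $G$ induces on $M_i$ a basic group of type $(r_i,n_i)$, with $r_i\in\pi\cap\{3,5\}$.
\item The group $G$ is transitive on $\prod_i\Omega_{r_i}^{n_i}$. If $U$ is the stabilizer of $(\omega_1,\dots,\omega_m)$, then $\alpha^0$ is induced from a linear partial character of $U$. When $\alpha$ is $\pi'$-special, this partial character is $(\hat\omega_1\cdots\hat\omega_m)^0$.
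\item The group $\alpha(G)$ has a normal extraspecial $2$-subgroup that contains $Q_8$ and lies in $\alpha(U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tilde G$ be the preimage in $\SL_d(\mathbb C)$ of the projective image of $G$, where $d=\alpha(1)$. Lemma~\ref{lem:extraspecial} applies to $\tilde G$. It shows that $2\notin\pi$ and provides subgroups $E$ and $H$. By primitivity, $\mathbb C^d=M\otimes M'$, where $M$ is the faithful irreducible $E$-module and $E$ acts trivially on $M'$. The group $\tilde G$ preserves this decomposition. It induces on $M$ the group $V\Gamma\le\Aut(E)$, where $V=E/Z(E)$ and $\Gamma$ is the image of $N_{\tilde G}(H)$.

By Lemma~\ref{lem:tensor} and \eqref{eq:supp}, $\Psi_\Gamma$ is irreducible. Hence $\Gamma$ is irreducible on $M$, and Lemma~\ref{lem:torus} applies. Choose one $\Gamma$-orbit on the summands $V^{(j)}$, say of length $n$, with common prime $r\in\pi$. The preimage in $E$ of the sum of these summands is normal in $\tilde G$, and it is a central product of $n$ copies of $E_r$. It gives an invariant tensor factor $M_1$ of $M$. Since $\Gamma$ normalizes the product of the corresponding groups $T^{(j)}$, the group $X$ induced on $M_1$ satisfies
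\[
 V_r^n\le X\le B_r\wr S_n,
\]
and is transitive on the $n$ factors. By Lemma~\ref{lem:tensor}, $\Psi_X$ is irreducible, so $X$ is basic by Lemma~\ref{lem:basic}. The complementary tensor factor of $\mathbb C^d$ again affords a primitive lift, by Lemma~\ref{lem:tensor}. Induction on $d$ proves (1).

By Lemmas~\ref{lem:tensor} and~\ref{lem:basic}, $\alpha^0$ is the product of the partial characters induced from the $\hat\omega_i$ and a linear factor. This factor is trivial if $\alpha$ is $\pi'$-special. By Mackey's formula, the product is a sum of induced partial characters, one for each $G$-orbit on $\prod_i\Omega_{r_i}^{n_i}$. Since $\alpha^0$ is irreducible, there is only one orbit, and (2) follows.

The groups $\tilde G$ and $\alpha(G)$ have the same projective image, and hence the same commutator subgroup. So $E$ is a normal subgroup of $\alpha(G)$. It contains $E_r$, and therefore $Q_8$. Its image in the $i$th basic group is a normal $\pi'$-subgroup, so this image lies in $V_{r_i}^{n_i}$ and fixes $\omega_i$. This proves (3).
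\end{proof}

\section{Lifts for all primes}

We call $(W,\alpha,\beta)$ a \emph{primitive nucleus} of $\chi\in\Irr(G)$ if $W\le G$, the character $\alpha\in\Irr(W)$ is $\pi'$-special, $\beta\in\Irr(W)$ is $\pi$-special, and $\alpha\beta$ is primitive and induces $\chi$. Primitive characters of $\pi$-separable groups always factor in this way \cite[Chapter~2]{Isaacs18}, so every $\chi$ has a primitive nucleus.

\begin{theorem}\label{thm:main}
Let $G$ be $\pi$-separable and let $\varphi\in I_\pi(G)$. Then $L_\varphi$ consists exactly of the characters $(\alpha\beta)^G$, where $W\le G$, $\alpha\in\Irr(W)$ is $\pi'$-special, $\beta\in\Irr(W)$ is $\pi$-special, and one of the following holds.
\begin{enumerate}
\item The character $\alpha$ is linear and $(\beta^0)^G=\varphi$.
\item We have $2\notin\pi$, and $\alpha$ is afforded by a tensor product on whose factors $W$ induces basic groups of types $(r_i,n_i)$, with $r_i\in\pi\cap\{3,5\}$. The group $W$ is transitive on $\prod_i\Omega_{r_i}^{n_i}$, and the stabilizer $U$ of a point $(\omega_1,\dots,\omega_m)$ satisfies
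\[
 \bigl((\hat\omega_1\cdots\hat\omega_m\,\beta_U)^0\bigr)^G=\varphi.
\]
\end{enumerate}
Every primitive nucleus of a lift of $\varphi$ satisfies (1) or (2). In case (2), the Hall $\pi'$-subgroups of $U$ are vertices of $\varphi$, and
\[
 \alpha(1)=|W:U|=\prod_i(r_i-1)^{n_i}.
\]
\end{theorem}

\begin{proof}
Let $(W,\alpha,\beta)$ be a primitive nucleus of $\chi\in L_\varphi$. Since $(\alpha^0\beta^0)^G=\varphi$ is irreducible, so is $\alpha^0$. Also $\alpha$ is primitive, because $\alpha\beta$ is. If $\alpha$ is linear, then $\alpha^0=1$ and (1) holds. Otherwise Theorem~\ref{thm:primitive} gives (2). The partial character of $U$ displayed in (2) has $\pi$-degree, which gives the assertion about vertices.

Conversely, suppose that (1) or (2) holds. Then $((\alpha\beta)^G)^0=\varphi$; in case (2) this follows from Lemmas~\ref{lem:tensor} and~\ref{lem:basic} and Mackey's formula. Hence $(\alpha\beta)^G$ is irreducible and lies in $L_\varphi$.
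\end{proof}

\begin{theorem}\label{thm:normal}
Let $\chi$ be a lift of the $\pi$-separable group $G$, let $N$ be a normal $\pi'$-subgroup, and let $\theta$ be an irreducible constituent of $\chi_N$. Then $N/Z(\theta)$ is an elementary abelian $2$-group of order $\theta(1)^2$. If $\chi$ is faithful, then $N'$ is an elementary abelian $2$-group contained in $Z(N)$.
\end{theorem}

\begin{proof}
Let $(W,\alpha,\beta)$ be a primitive nucleus of $\chi$, and put $\eta=(\alpha\beta)^0$. The partial character $\eta^{NW}$ is irreducible. By \eqref{eq:supp}, so is its restriction to $W$, which contains $\eta$. Comparing degrees gives $N\le W$.

Now $N\le\ker\beta$, and we may assume that $\alpha_N$ is a multiple of $\theta$. So $N/Z(\theta)$ is the projective image of $N$ under $\alpha$. It is trivial in case (1) of Theorem~\ref{thm:main}. In case (2) it embeds in the product of the groups $V_{r_i}^{n_i}$, since these are the largest normal $\pi'$-subgroups of the basic groups. Thus $N/Z(\theta)$ is an elementary abelian $2$-group. Being abelian, it has order $\theta(1)^2$.

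If $\chi$ is faithful, the groups $Z(\theta)$ for the various constituents $\theta$ intersect in $Z(N)$. Hence $N/Z(N)$ is an elementary abelian $2$-group, and the last assertion follows.
\end{proof}

The proof that $N\le W$ did not use primitivity. So if $\theta$ is nonlinear, then $\alpha$ is nonlinear in every expression $\chi=(\alpha\beta)^G$ as above. By Lemma~\ref{lem:basic}, this happens for $p=2$ in a central extension of every solvable basic group.

For the next result, let $\mathcal O$ be a sufficiently large complete discrete valuation ring of characteristic zero whose residue field is algebraically closed of characteristic two. A lift is afforded by an $\mathcal O$-lattice that is unique up to isomorphism, because its reduction is simple.

\begin{theorem}\label{thm:lattice}
Let $G$ be solvable, let $\chi$ be a lift of $\varphi\in\IBr_2(G)$, and let $(W,\alpha,\beta)$ be a primitive nucleus of $\chi$. Then the Sylow $2$-subgroups of $W$ are Green vertices of the lattice affording $\chi$. Consequently, their conjugacy class and the degree $\alpha(1)$ depend only on $\chi$. The character $\alpha$ is linear exactly when the lattice and its reduction have the same vertices.
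\end{theorem}

\begin{proof}
Write $\Lambda_\psi$ for the lattice of a lift $\psi$. We first show that if $\psi$ is a primitive lift of $2$-power degree of a solvable group $X$, then $\Lambda_\psi$ has a Sylow $2$-subgroup as a vertex. This is clear if $\psi$ is linear, and we use induction on $\psi(1)$.

The assertion is unaffected by inflation. By Theorem~\ref{thm:primitive}(3), after factoring out $\ker\psi$ and passing to a central extension, we may write $\psi=\psi_1\psi_2$. Here $\psi_1$ is nonlinear and is irreducible on a normal $2$-subgroup $E$ that acts by scalars under $\psi_2$. Both factors are primitive lifts, and $\Lambda_\psi\cong\Lambda_{\psi_1}\otimes\Lambda_{\psi_2}$.

Let $R$ be a vertex of $\Lambda_\psi$. It contains a vertex of the simple reduction, and hence it contains $E$. Therefore
\[
 \End_{\mathcal OR}(\Lambda_\psi)=1\otimes\End_{\mathcal OR}(\Lambda_{\psi_2}),
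\]
and this identification respects the relative trace from $R$ to $X$. By Higman's criterion, $\Lambda_{\psi_2}$ is relatively $R$-projective. By induction, $R$ is a Sylow $2$-subgroup.

We apply this to $\alpha$. Since $\beta(1)$ is odd, $\Lambda_\alpha$ is a direct summand of $\Lambda_{\alpha\beta}\otimes\Lambda_\beta^*$. So $\Lambda_{\alpha\beta}$ also has a Sylow $2$-subgroup $P$ of $W$ as a vertex. The lattice $\Lambda_\chi$ is induced from $\Lambda_{\alpha\beta}$ and is indecomposable, so it too has vertex $P$. By Theorem~\ref{thm:main}, $\alpha(1)=|P|/|Q|$, where $Q$ is a vertex of $\varphi$. This gives the remaining assertions.
\end{proof}

We finish with Cossey's bound, using two known results. The first is due to Isaacs \cite[Theorem~C]{Isaacs86}: if $2\notin\pi$ and a character $\psi$ of a subgroup induces a $\pi'$-special character of a $\pi$-separable group, then $\psi$ is $\pi'$-special. The second is \cite[Theorem~A]{ZCJW}: if $2\notin\pi$ and $\varphi$ has vertex $Q$, then at most $|Q:Q'|$ lifts of $\varphi$ have a linear Navarro vertex.

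\begin{corollary}\label{cor:cossey}
Let $G$ be $\pi$-separable with $2\notin\pi$, and let $\varphi\in I_\pi(G)$ have vertex $Q$. Suppose that $Q$ does not involve $Q_8$, or that $G$ involves no $B_r$ with $r\in\pi\cap\{3,5\}$. Then every lift of $\varphi$ has a linear Navarro vertex, and
\[
 |L_\varphi|\le|Q:Q'|.
\]
\end{corollary}

\begin{proof}
Let $\chi\in L_\varphi$. Its Navarro vertex comes from an expression $\chi=(\alpha\beta)^G$ on a subgroup $W$, with $\alpha$ $\pi'$-special and $\beta$ $\pi$-special. We must show that $\alpha$ is linear. Write $\alpha=\psi^W$, where $\psi$ is a primitive character of a subgroup $W_0$. Since $\alpha$ is a lift, so is $\psi$, and $\psi$ is $\pi'$-special by the result of Isaacs.

Suppose that $\psi$ is nonlinear. By Theorem~\ref{thm:primitive}, $W_0$ maps onto a basic group, so $G$ involves $B_r$ for some $r\in\pi\cap\{3,5\}$. Let $U\le W_0$ be as in that theorem. Then $\varphi$ is induced from a partial character of $U$ of $\pi$-degree, so $Q$ is conjugate to a Hall $\pi'$-subgroup of $U$. By Theorem~\ref{thm:primitive}(3), $Q$ involves $Q_8$. This contradicts the hypothesis.

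Hence $\psi$ is linear and $\psi^0=1$. The irreducible partial character $\alpha^0=(\psi^0)^W$ then contains the principal one, so $\alpha(1)=1$. The bound now follows from \cite[Theorem~A]{ZCJW}.
\end{proof}

\end{document}
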